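\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\sR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\title[Inertias of Hermitian completions]{Inertias of Hermitian completions of band and strongly chordal partial matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the inertias of all the Hermitian completions of a partial Hermitian matrix whose pattern is a block band or, more generally, a strongly chordal graph. The specified submatrices may be singular. The inertias are the integer points of an explicit convex polygon, which is cut out by at most $2m+3$ inequalities when the pattern has $m$ maximal cliques, and they can be listed in polynomial time. For block bands, earlier classifications required either $m=2$ or nonsingularity assumptions. The proof adapts the method by which Cochoy and Oudot decompose exact persistence bimodules: the kernel of a completion is an exact module over the cliques, hence a direct sum of blocks, and among these modules there is one of largest dimension at every clique.
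\end{abstract}

\maketitle

\section{Introduction}

A basic question about a partially specified Hermitian matrix is how many positive and negative eigenvalues its completions can have. It contains the positive semidefinite completion problem, the problem of minimizing the number of negative eigenvalues, and the Hermitian minimal rank problem.

The definite and nonsingular cases are well understood. For band patterns, and more generally for chordal ones, a positive completion exists as soon as the specified principal submatrices are positive~\cite{DG,GJSW}. When these submatrices are indefinite but invertible, the least number of negative eigenvalues can still be read off the individual cliques~\cite{JR}.

Singular submatrices make the problem global. A null vector of a specified submatrix may or may not be a null vector of the completion. If it is not, it costs one positive and one negative eigenvalue. If it is, it lowers the rank and it constrains the overlapping submatrices. Cohen and Dancis~\cite{CD98} classified the possible inertias for two overlapping submatrices, by seven linear inequalities, and for block bands of any length when the maximal specified submatrices are invertible. To our knowledge, the classification for general block bands has remained open.

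In this paper we solve this problem for all block bands, and for the larger class of strongly chordal patterns (Theorem~\ref{thm:main}). The inertias are the integer points of a convex polygon, whose sides we express through ranks and inertias of specified submatrices. In particular, a single completion minimizes both the number of positive and the number of negative eigenvalues. For block matrices, this last property fails on every chordal pattern that is not strongly chordal (Proposition~\ref{prop:sun}).

\subsubsection*{Related work.}
Besides~\cite{CD98}, the closest result is that of Constantinescu and Gheondea~\cite{CG}, who computed the least number of negative eigenvalues for block tridiagonal patterns. Kos and Woerdeman~\cite{KW} parametrized band completions with prescribed Cholesky signatures. Without the Hermitian constraint, the minimal rank of a banded partial matrix was found by Woerdeman~\cite{W}. The maximal rank is known for every pattern~\cite{CJRW,CD96}, and it provides one side of our polygon.

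Our method comes from persistence theory. Cochoy and Oudot~\cite{CO} proved that a pointwise finite-dimensional module over~$\sR^2$ whose squares are exact is a direct sum of block modules. Building on the functorial filtrations of Crawley-Boevey~\cite{CB}, they count each block by a quotient of two subspaces, realize it by a carefully chosen complement, and use exactness to make these complements fit together. See~\cite{BCB,BLO,LLO} for later developments. We use their scheme rather than their theorem, because our index set need not be planar and our module is not given in advance.

The other ingredients are classical: join trees~\cite{Fagin}, Witt's extension theorem~\cite{Scharlau}, and greedy covering for totally balanced matrices~\cite{HKS,LC}.

\section{Main result}\label{sec:main}

The field $\kk$ is $\sR$ or $\mathbb{C}$, and Hermitian means symmetric when $\kk=\sR$. Let $G$ be a graph on a set $V$ of $n\geq 1$ vertices, and let $\cK$ be the set of its maximal cliques. For $S\subseteq V$, we write $\kk^S$ for the space of vectors of $\kk^V$ supported in~$S$. We identify Hermitian matrices with Hermitian forms. The {\em inertia} of $X$ is the pair $\In X=(\pi(X),\nu(X))$ of its numbers of positive and negative eigenvalues. Pairs are compared componentwise.

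A {\em partial Hermitian matrix} $A$ with pattern $G$ has its entries specified, in a Hermitian way, on the diagonal and on the edges of~$G$. A {\em completion} is a Hermitian matrix that agrees with these entries. We want to describe
\[
\cI(A)=\{\In X \mid X \text{ is a completion of } A\}.
\]
For $K\in\cK$, the principal submatrix $A[K]$ is fully specified. We denote its numbers of positive, negative and zero eigenvalues by $\pi_K,\nu_K,\delta_K$.

The graph $G$ is {\em strongly chordal} if $V$ and $\cK$ can be totally ordered so that
\begin{equation}\label{eq:gamma}
v<v',\quad K<K',\quad v\in K\cap K',\quad v'\in K\quad\Longrightarrow\quad v'\in K'.
\end{equation}
This is equivalent to the usual definition~\cite{Farber,HKS}, and such orders can be found in polynomial time~\cite{Lubiw}. A {\em block band} is a pattern on $\{1,\dots,n\}$ whose maximal cliques are intervals. It satisfies~\eqref{eq:gamma} for the natural orders. Forests and interval graphs are strongly chordal too.

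\subsection*{Cliques, kernels, and their counts}
Let $\cC$ consist of $\emptyset$ and of all the intersections of maximal cliques. For any clique $C$, let $N(C)$ be the union of the maximal cliques containing~$C$. The submatrix with rows $N(C)$ and columns $C$ is fully specified, and we call $Z_C\subseteq\kk^C$ its kernel. Thus $Z_K=\Ker A[K]$ for $K\in\cK$, and
\[
Z_C=\kk^C\cap\bigcap_{C\subseteq K\in\cK}Z_K .
\]
In particular $Z_D\subseteq Z_C$ when $D\subseteq C$. We define the {\em counting function} $\kappa$ on $\cC$ by $\kappa(\emptyset)=0$ and
\begin{equation}\label{eq:kappa}
\kappa(C)=\dim Z_C-\max_{D\in\cC,\ D\subsetneq C}\big(\dim (Z_C\cap\kk^D)-\kappa(D)\big).
\end{equation}

A {\em join tree} of a family of sets is a tree on that family in which the members containing any given vertex form a subtree. If $G$ is strongly chordal, then every nonempty $T\subseteq\cK$ has a join tree (Lemma~\ref{lem:join}), and we let
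\[
\omega(T)=\sum_{\text{edges } KK'}\kappa(K\cap K'),\qquad \omega(\emptyset)=0.
\]
The sum does not depend on the tree (Lemma~\ref{lem:omega}). For a block band, one can take the path that visits the cliques of $T$ from left to right. Finally, let
\begin{gather*}
p_0=\max_{K\in\cK}\big(\pi_K+\delta_K-\kappa(K)\big),\qquad
q_0=\max_{K\in\cK}\big(\nu_K+\delta_K-\kappa(K)\big),\\
\rho_A=n-\max_{C\in\cC}\big(\dim Z_C-|V\setminus N(C)|\big).
\end{gather*}

\begin{thm}[Inertias of completions]\label{thm:main}
Let $A$ be a partial Hermitian matrix with strongly chordal pattern. A pair of integers $(p,q)$ belongs to $\cI(A)$ if and only if
\begin{equation}\label{eq:main1}
p\geq p_0,\qquad q\geq q_0,\qquad p+q\leq\rho_A,
\end{equation}
and, for every nonempty $T\subseteq\cK$,
\begin{equation}\label{eq:main2}
\begin{aligned}
p&\leq(|T|-1)\,q+n+\omega(T)-\sum_{K\in T}(\nu_K+\delta_K),\\
q&\leq(|T|-1)\,p+n+\omega(T)-\sum_{K\in T}(\pi_K+\delta_K).
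\end{aligned}
\end{equation}
\end{thm}

For each value of $|T|$, only the smallest right-hand sides matter, so $2|\cK|+3$ inequalities suffice. The number $\rho_A$ is the maximal rank of a completion. This is a form of a known result~\cite{CJRW,CD96}, and we include a proof in Appendix~\ref{sec:maxrank}.

\subsection*{Proof outline}
We first choose the part of the kernel of the completion that is supported on cliques, and only then the completion itself.
\begin{itemize}
\item In Section~\ref{sec:exact} we view a candidate kernel $R$ as a module $C\mapsto R\cap\kk^C$ over $\cC$. Its squares are exact, and this forces a decomposition into blocks (Lemma~\ref{lem:blocks}).
\item In Section~\ref{sec:counting} we build a candidate $R^*$ that reaches the largest possible dimension, $\kappa(C)$, at every $C$ (Proposition~\ref{prop:largest}).
\item In Section~\ref{sec:covering} we show that prescribed lower bounds on these dimensions are met most economically by a sum of blocks of $R^*$. The inequalities~\eqref{eq:main2} arise as the dual of this covering problem.
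\item In Sections~\ref{sec:gluing} and~\ref{sec:moving} we turn a suitable candidate into a completion of prescribed inertia (Proposition~\ref{prop:realize}). Exact squares let us glue the cliques, and a non-exact square lets us add one eigenvalue of either sign.
\end{itemize}
Section~\ref{sec:completion} assembles these steps. The pattern is assumed to be strongly chordal unless we say otherwise.

\section{Kernels and exactness}\label{sec:exact}

We begin with two consequences of~\eqref{eq:gamma}.

\begin{lem}\label{lem:chain}
Let $K\in\cK$. If $\emptyset\neq C\subseteq K$ and $K'>K$, then $C\subseteq K'$ if and only if $\min C\in K'$. Moreover, the sets $\{K'>K\mid C\subseteq K'\}$, for $\emptyset\neq C\subseteq K$, form a chain under inclusion.
\end{lem}
\begin{proof}
The first claim is~\eqref{eq:gamma} with $v=\min C$. So each of these sets has the form $\{K'>K\mid v\in K'\}$ with $v\in K$, and by~\eqref{eq:gamma} it grows with~$v$.
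\end{proof}

\begin{lem}\label{lem:join}
Every nonempty family $\cT\subseteq\cC$ has a join tree.
\end{lem}
\begin{proof}
We use induction on $|\cT|$. If the members are pairwise disjoint, any tree will do. Otherwise, let $v$ be the least vertex that lies in two members, and call $\{w\in C\mid w\geq v\}$ the trace of~$C$. By~\eqref{eq:gamma}, the traces of the maximal cliques containing $v$ form a chain. Hence so do the traces of their intersections. Among the members of $\cT$ containing $v$, let $C$ have the smallest trace and let $C'$ be another one. Any vertex that $C$ shares with another member lies in the trace of $C$, hence in~$C'$. We can therefore attach $C$ to $C'$ in a join tree of $\cT\setminus\{C\}$.
\end{proof}

We will often use the following property of join trees: a leaf meets the union of the other members only inside its neighbor.

For a subspace $R\subseteq\kk^V$ and $S\subseteq V$, write $R_S=R\cap\kk^S$. Call $R$ {\em admissible} if $R_K\subseteq Z_K$ for all $K\in\cK$. Then $R_C\subseteq Z_C$ for all $C\in\cC$, and every subspace of $R$ is admissible. The {\em local part} of $R$ is $\sum_{K\in\cK}R_K$, and $R$ is {\em local} if it equals its local part. For admissible $R$, let
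\begin{align*}
P(R)&=\max_{K\in\cK}\,(\pi_K+\delta_K-\dim R_K),\\
Q(R)&=\max_{K\in\cK}\,(\nu_K+\delta_K-\dim R_K).
\end{align*}
Recall that a Hermitian space with inertia $(a,b)$ and radical of dimension $z$ has an injective isometry into the nondegenerate space of inertia $(p,q)$ if and only if $(a+z,b+z)\leq(p,q)$. Therefore:
\begin{equation}\label{eq:embed}
\begin{minipage}{0.8\textwidth}
$(P(R),Q(R))\leq(p,q)$ if and only if every space $\kk^K/R_K$, with the form induced by $A[K]$, embeds isometrically in the nondegenerate space of inertia $(p,q)$.
\end{minipage}
\end{equation}

\begin{lem}\label{lem:kernel}
For any pattern and any completion $X$, the space $R=\Ker X$ is admissible and $(P(R),Q(R))\leq\In X$.
\end{lem}
\begin{proof}
A vector of $R_K$ is killed by $X[K]=A[K]$. The space $\kk^K/R_K$ embeds isometrically in the nondegenerate space $\kk^V/R$, so~\eqref{eq:embed} applies.
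\end{proof}

Let $\cD\subseteq\cC$ be a down-set for inclusion. An {\em exact module} over $\cD$ is a family of subspaces $M_C\subseteq\kk^C$, $C\in\cD$, such that $M_C\cap\kk^D=M_D$ whenever $D\subseteq C$. For instance, $(R_C)_{C\in\cC}$ is an exact module for every subspace~$R$. The name is justified by the exactness of
\[
0\longrightarrow M_{C\cap D}\longrightarrow M_C\oplus M_D\longrightarrow M_E
\]
for all $C,D\subseteq E$ in $\cD$, where the maps are the diagonal and the difference. In its middle term, this is the condition studied in~\cite{CO}. Let $M^-_C=\sum_{D\subsetneq C}M_D$. The quotient $M_C/M_C^-$ counts the elements born at~$C$.

\begin{lem}[Block decomposition]\label{lem:blocks}
Let $(M_C)_{C\in\cD}$ be an exact module, and let $R=\sum_{C\in\cD}M_C$. Choose complements $M_C=M_C^-\oplus H_C$. Then $R=\bigoplus_{C\in\cD}H_C$, and for all $D\in\cD$,
\[
R\cap\kk^D=M_D=\bigoplus_{C\subseteq D}H_C .
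\]
\end{lem}
\begin{proof}
Let $x\in R\cap\kk^D$. Write $x=\sum_{C\in\cT}x_C$ with $x_C\in M_C$ and $D\in\cT\subseteq\cD$, where $\cT$ is as small as possible. If $|\cT|\geq2$, a join tree of $\cT$ has a leaf $C\neq D$, with neighbor $C'$. Since $x_C=x-\sum_{E\neq C}x_E$, this vector is supported in $C\cap C'$. So $x_C\in M_{C\cap C'}\subseteq M_{C'}$, and $C$ can be removed from $\cT$, a contradiction. Hence $x\in M_D$.

By induction on $D$, the spaces $H_C$ with $C\subseteq D$ span $M_D$. It remains to show that the $H_C$ are independent. Suppose that $\sum_{C\in\cT}h_C=0$, with $\cT\neq\emptyset$ and $0\neq h_C\in H_C$. If $\cT$ has a single maximal member $C$, then $h_C\in M_C^-$, which is impossible. Otherwise, take a leaf $C$, with neighbor $C'$, in a join tree of the maximal members of~$\cT$. The vector
\[
y=\sum_{D\in\cT,\ D\subseteq C}h_D=-\sum_{D\in\cT,\ D\not\subseteq C}h_D
\]
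lies in $M_C$ and is supported in $C\cap C'\subsetneq C$. So $y\in M_{C\cap C'}\subseteq M_C^-$, and again $h_C\in M_C^-$.
\end{proof}

Each vector in a basis of $H_C$ thus spans a summand supported on the up-set of~$C$, which we call a {\em block}. For a block band, send the interval $[i,j]$ to the point $(-i,j)$ of the plane. The blocks are then restrictions of the birth quadrants of~\cite{CO}.

\section{The counting function}\label{sec:counting}

One would like to take $R_K=Z_K$ for all $K$, but this is not always possible.

\begin{exmp}
Consider
\[
A=\begin{pmatrix}0&1&?\\1&0&0\\?&0&0\end{pmatrix}.
\]
For $K=\{2,3\}$ we have $Z_K=\kk^K$. However, the first row does not kill the basis vector $e_2$, so no admissible space contains~$e_2$. Formula~\eqref{eq:kappa} records this: $\kappa(\{2\})=0$ and $\kappa(K)=1$.
\end{exmp}

\begin{lem}\label{lem:upper}
If $R$ is admissible, then $\dim R_C\leq\kappa(C)$ for all $C\in\cC$.
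\end{lem}
\begin{proof}
For $D\subsetneq C$, the space $R_C/R_D$ injects into $Z_C/(Z_C\cap\kk^D)$. The claim follows from~\eqref{eq:kappa} by induction on~$C$.
\end{proof}

All these bounds can be reached at once, provided that each complement avoids the vectors that a smaller clique has already ruled out.

\begin{prop}\label{prop:largest}
There is a local admissible space $R^*$ with $\dim R^*_C=\kappa(C)$ for all $C\in\cC$. It has a basis $B$, with a nonempty set $C_b\in\cC$ attached to each $b\in B$, such that $R^*_D$ is spanned by $\{b\in B\mid C_b\subseteq D\}$ for every $D\in\cC$.
\end{prop}
\begin{proof}
We build an exact module with $M_C\subseteq Z_C$ and $\dim M_C=\kappa(C)$, by induction on~$C$, starting from $M_\emptyset=0$. Suppose that it is defined on $\{D\in\cC\mid D\subsetneq C\}$. Then $M_C^-\subseteq Z_C$, and Lemma~\ref{lem:blocks} gives $M_C^-\cap\kk^D=M_D$ for all $D\subsetneq C$. So the image of $Z_C\cap\kk^D$ in $Z_C/M_C^-$ has dimension $\dim(Z_C\cap\kk^D)-\kappa(D)$. By~\eqref{eq:kappa}, the largest of these dimensions is $e=\dim Z_C-\kappa(C)$.

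Since $\kk$ is infinite, some subspace of codimension $e$ in $Z_C/M_C^-$ meets each of these finitely many images trivially. Let $M_C\subseteq Z_C$ be its preimage. Then $\dim M_C=\kappa(C)$, and $M_C\cap\kk^D=M_C^-\cap\kk^D=M_D$ for all $D\subsetneq C$. This completes the induction.

Now let $R^*=\sum_{C\in\cC}M_C$ and apply Lemma~\ref{lem:blocks}. Take for $B$ a union of bases of the spaces $H_C$, with $C_b=C$ for $b\in H_C$.
\end{proof}

Fix such a basis, and let $s(b)=\{K\in\cK\mid C_b\subseteq K\}$. We write $x_+$ for $\max(x,0)$.

\begin{lem}\label{lem:omega}
For every $T\subseteq\cK$ we have $\omega(T)=\sum_{b\in B}(|s(b)\cap T|-1)_+$. Moreover, every admissible $R$ satisfies
\begin{equation}\label{eq:lower}
\dim R\geq\sum_{K\in T}\dim R_K-\omega(T).
\end{equation}
\end{lem}
\begin{proof}
We may assume that $T\neq\emptyset$. In a join tree of $T$, the set $s(b)\cap T$ is an intersection of subtrees, so it spans exactly $(|s(b)\cap T|-1)_+$ edges. On the other hand, $\kappa(K\cap K')$ is the number of $b\in B$ with $K,K'\in s(b)$. Counting in two ways gives the formula.

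If $K$ is a leaf with neighbor $K'$, then $R_K$ meets the sum of the other spaces $R_L$, $L\in T$, inside $R_{K\cap K'}$. This space has dimension at most $\kappa(K\cap K')$ by Lemma~\ref{lem:upper}. Removing the leaves one at a time gives~\eqref{eq:lower}.
\end{proof}

\section{Submodules and covering}\label{sec:covering}

We now select as few blocks of $R^*$ as possible, subject to a demand at each maximal clique. The lemma below is a greedy argument of the kind found in~\cite{HKS,LC}. We prove it in the form that we need.

\begin{lem}\label{lem:greedy}
Let $\cK$ be a finite totally ordered set, and let $(s(b))_{b\in B}$ be a finite family of subsets of~$\cK$. Assume that for each $K$, the sets $\{K'\in s(b)\mid K'>K\}$ with $K\in s(b)$ form a chain. Let $d_K\leq|\{b\mid K\in s(b)\}|$ be integers, and put
\[
\val(T)=\sum_{K\in T}d_K-\sum_{b\in B}(|s(b)\cap T|-1)_+ .
\]
Then there are $T\subseteq\cK$ and $B_0\subseteq B$ such that $|B_0|=\val(T)$ and each $K$ lies in $s(b)$ for at least $d_K$ elements $b\in B_0$.
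\end{lem}
\begin{proof}
We use induction on $|\cK|$, the empty case being trivial. Let $K=\min\cK$ and $d=(d_K)_+$. List the elements $b$ with $K\in s(b)$ as $b_1,b_2,\dots$, in such a way that $s(b_1)\supseteq s(b_2)\supseteq\cdots$. Remove $K$ from $\cK$, remove $b_1,\dots,b_d$ from $B$, and lower each remaining $d_L$ by $|\{i\leq d\mid L\in s(b_i)\}|$. The new instance satisfies the hypotheses. Call its value function $\val'$, and let $T'$ and $B_0'$ be given by induction. Then $B_0=B_0'\cup\{b_1,\dots,b_d\}$ meets all the original demands and has size $\val'(T')+d$.

The $b_i$ for which $s(b_i)$ meets $T'$ form an initial segment $b_1,\dots,b_e$ of the list. Comparing the two value functions gives
\[
\val(T')=\val'(T')+\min(d,e).
\]
If $e\geq d$, take $T=T'$. Otherwise $d=d_K$, and $T=T'\cup\{K\}$ satisfies $\val(T)=\val(T')+d_K-e=\val'(T')+d$.
\end{proof}

\begin{cor}\label{cor:cover}
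Let $d_K\leq\kappa(K)$ be integers, for $K\in\cK$. There are a local admissible space $R$ and a set $T\subseteq\cK$ such that $\dim R_K\geq d_K$ for all $K$, and
\[
\dim R=\sum_{K\in T}d_K-\omega(T).
\]
\end{cor}
\begin{proof}
By Lemma~\ref{lem:chain}, we can apply Lemma~\ref{lem:greedy} to the basis $B$ of $R^*$. Let $R$ be the span of $B_0$, and use the formula for $\omega$ in Lemma~\ref{lem:omega}.
\end{proof}

\section{Gluing}\label{sec:gluing}

In this section and the next we only assume that $\cK$ has a join tree, that is, that $G$ is chordal. Root the tree and number the cliques $K_1,\dots,K_m$ so that each one comes after its parent. Let $L_j=K_1\cup\dots\cup K_j$.

For $j\geq2$, let $S_j$ be the intersection of $K_j$ with its parent. Deleting the edge between them splits the tree in two. Let $V_j^+$ be the union of the cliques on the side of $K_j$, and $V_j^-$ the union of the others. Then $L_{j-1}\subseteq V_j^-$ and $V_j^-\cap V_j^+=S_j$, and every maximal clique lies in $V_j^-$ or in $V_j^+$.

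Fix a local admissible space $R$. Let $U=\kk^V/R$, and let $U_S$ be the image of $\kk^S$ in~$U$. Since $R$ is local, $R=R_{V_j^-}+R_{V_j^+}$. So if $x^-\in\kk^{V_j^-}$ and $x^+\in\kk^{V_j^+}$ agree modulo $R$, we can write $x^--x^+=r^-+r^+$ with $r^\pm\in R_{V_j^\pm}$, and then $x^--r^-=x^++r^+\in\kk^{S_j}$. This proves the exactness relations
\begin{equation}\label{eq:square}
U_{V_j^-}\cap U_{V_j^+}=U_{L_{j-1}}\cap U_{K_j}=U_{S_j}.
\end{equation}
Let $\cA(R)$ be the real affine space of the completions $X$ with $XR=0$. We view its elements as forms on~$U$. The next lemma is the indefinite version of the usual Gram-vector argument for positive completions.

\begin{lem}\label{lem:glue}
Some $X\in\cA(R)$ satisfies $\In X\leq(P(R),Q(R))$.
\end{lem}
\begin{proof}
Let $W$ be nondegenerate of inertia $(P(R),Q(R))$. By~\eqref{eq:embed}, each $U_K\simeq\kk^K/R_K$ embeds isometrically in~$W$. We build, by induction on $j$, a linear map $U_{L_j}\to W$ that restricts to an injective isometry on each of $U_{K_1},\dots,U_{K_j}$.

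Suppose that it is defined on $U_{L_{j-1}}$. It is an injective isometry on $U_{S_j}$, because $S_j$ lies in the parent of~$K_j$. By Witt's theorem, an injective isometry from any subspace of $W$ into $W$ extends to an isometry of~$W$. We can therefore adjust the embedding of $U_{K_j}$ so that it agrees with our map on $U_{S_j}$. By~\eqref{eq:square}, the two maps glue. At the end, pull the form of $W$ back to~$\kk^V$.
\end{proof}

For $R=0$, the following statement should be compared with~\cite{JR}.

\begin{lem}\label{lem:extreme}
Some $X\in\cA(R)$ has $\nu(X)\geq\dim U-P(R)$, and some $X\in\cA(R)$ has $\pi(X)\geq\dim U-Q(R)$.
\end{lem}
\begin{proof}
Let $\Pi$ be positive semidefinite with kernel~$R$. For small $\varepsilon>0$, the form $A[K]+\varepsilon\Pi[K]$ is nondegenerate on $U_K$, with $\pi_K+\delta_K-\dim R_K$ positive eigenvalues. So $R$ is admissible for the partial matrix $A+\varepsilon\Pi$, with the same value of $P(R)$. By Lemma~\ref{lem:glue}, this partial matrix has a completion $X'$ with $X'R=0$ and $\pi(X')\leq P(R)$. Now $X'$ is negative semidefinite on a subspace of $U$ of codimension $\pi(X')$, and $X=X'-\varepsilon\Pi\in\cA(R)$ is negative definite on that subspace. The second claim follows by changing signs.
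\end{proof}

Call a Hermitian form {\em elementary} if it equals $\lambda^*\lambda'+\lambda'^*\lambda$ for two linear functionals $\lambda,\lambda'$. Such a form has inertia at most $(1,1)$. Hence adding a real multiple of it to a matrix changes each of $\pi$ and $\nu$ by at most one.

\begin{lem}\label{lem:directions}
The direction of $\cA(R)$ is spanned by elementary forms.
\end{lem}
\begin{proof}
The direction consists of the forms $Y$ on $U$ whose restriction to every $U_K$ is zero. Suppose that $Y$ also restricts to zero on $U_{L_{j-1}}$, as it does for $j=2$. Write $U_{L_{j-1}}=U_{S_j}\oplus F$ and $U_{K_j}=U_{S_j}\oplus F'$, so that $U_{L_j}=U_{S_j}\oplus F\oplus F'$. On this space, $Y$ only pairs $F$ with $F'$. It is thus a sum of elementary forms built from functionals $\lambda$ on $F$ and $\lambda'$ on $F'$.

By~\eqref{eq:square}, we can extend each $\lambda$ to $U$ so that it vanishes on $U_{V_j^+}$, and each $\lambda'$ so that it vanishes on $U_{V_j^-}$. The resulting elementary forms restrict to zero on every $U_K$. After subtracting them, $Y$ restricts to zero on $U_{L_j}$. We conclude by induction on~$j$.
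\end{proof}

\section{Moving the inertia}\label{sec:moving}

Lemma~\ref{lem:glue} only bounds the inertia. To reach a given value we use two kinds of moves. The first one exploits a failure of exactness.

\begin{lem}\label{lem:up}
Let $X$ be a completion of inertia $(a,b)$ whose kernel is not local. Then there are completions of inertias $(a+1,b)$ and $(a,b+1)$ that kill the local part of $\Ker X$.
\end{lem}
\begin{proof}
Write $R=\Ker X$. We first show that $R\neq R_{V_j^-}+R_{V_j^+}$ for some~$j$. Suppose not. Given $x\in R_{L_j}$, write $x=x^-+x^+$ with $x^\pm\in R_{V_j^\pm}$. Then $x^+$ is supported in $V_j^+\cap(V_j^-\cup K_j)=K_j$, and $x^-$ is supported in $V_j^-\cap L_j=L_{j-1}$. By induction on $j$, the space $R$ would be local.

Take such a $j$, and a nonzero functional $\theta$ on $R$ that vanishes on $R_{V_j^-}+R_{V_j^+}$, hence on the local part of~$R$. Extend $\theta$ to $\kk^V$ in two ways: as $\lambda$ vanishing on $\kk^{V_j^+}$, and as $\lambda'$ vanishing on $\kk^{V_j^-}$. The form $Y=\lambda^*\lambda'+\lambda'^*\lambda$ is zero on every clique, so $X+tY$ is a completion for all real $t$. It kills $\Ker\theta$. On $\kk^V/\Ker\theta$, the radical of $X$ is a line, on which $Y=2|\theta|^2$ is positive. For small $t\neq0$, the zero eigenvalue therefore takes the sign of $t$, while the other eigenvalues keep their signs.
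\end{proof}

The second move takes place near the top rank. For a real affine space $\cA$ of Hermitian matrices, let $\rho(\cA)$, $\pi(\cA)$ and $\nu(\cA)$ be the maxima of the rank, of $\pi$ and of $\nu$ over~$\cA$. These three functions are lower semicontinuous, and the rank is maximal outside a proper algebraic subset of~$\cA$.

\begin{lem}\label{lem:wall}
Assume that the direction of $\cA$ is spanned by elementary forms. Then $(a,b)$ is the inertia of an element of $\cA$ in each of the following cases:
\begin{enumerate}
\item $a+b=\rho(\cA)$, $a\leq\pi(\cA)$ and $b\leq\nu(\cA)$;
\item $a+b=\rho(\cA)-1$, $a<\pi(\cA)$ and $b<\nu(\cA)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\rho=\rho(\cA)$, and put coordinates on $\cA$ using a basis of elementary forms. Choose $X$ in the open set where $\pi$ is maximal, and $X'$ in the open set where $\nu$ is maximal. Join them by the polygonal path that changes one coordinate at a time. For a generic choice of $(X,X')$, all the corners of this path have rank $\rho$, including its ends. The rank is then $\rho$ except at finitely many points of the path, and the inertia is constant between these points.

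Let an exceptional point have inertia $(a',b')$. Nearby points of the path differ from it by a small multiple of an elementary form, so their inertias lie between $(a',b')$ and $(a'+1,b'+1)$. If the inertias on the two sides differ, they must be $(a'+1,b')$ and $(a',b'+1)$. Hence, along the points of rank $\rho$, the value of $\pi$ goes from $\pi(\cA)$ to $\rho-\nu(\cA)$ by unit steps, and a step from $a+1$ to $a$ passes through the inertia $(a,\rho-1-a)$. Both claims follow.
\end{proof}

\begin{prop}\label{prop:realize}
Let $G$ be chordal. Then $(p,q)\in\cI(A)$ if and only if $p+q\leq\rho_A$ and there is a local admissible space $R$ with
\[
(P(R),Q(R))\leq(p,q)\qquad\text{and}\qquad\dim R\leq n-p-q.
\]
\end{prop}
\begin{proof}
For necessity, take the local part of the kernel of a completion and use Lemma~\ref{lem:kernel}. We prove sufficiency in two steps.

\medskip
\noindent{\bf Reduction to $\dim R=n-p-q$.}
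By Lemma~\ref{lem:glue}, some elements of $\cA(R)$ have inertia at most $(p,q)$. Let $X$ be one of largest rank. If $\In X=(p,q)$, we are done. Otherwise $\Ker X$ is local, by Lemma~\ref{lem:up}, and its dimension exceeds $n-p-q$. Add to $R$ vectors of $\Ker X$ supported on cliques, one at a time, until its dimension is $n-p-q$. The space stays local and admissible, and $P(R)$ and $Q(R)$ do not increase.

\medskip
\noindent{\bf Case $\dim R=n-p-q$.}
Let $\cA_0=\cA(R)$. We have $\rho(\cA_0)\leq p+q$, while $\pi(\cA_0)\geq p$ and $\nu(\cA_0)\geq q$ by Lemma~\ref{lem:extreme}. By Lemma~\ref{lem:directions}, applied to $R$ and to $0$, the direction of $\cA_0$ is spanned by elementary forms, and there is a chain
\[
\cA_0\subseteq\cA_1\subseteq\dots\subseteq\cA_\ell=\cA(0),\qquad \cA_i=\cA_{i-1}+\sR Y_i,
\]
with each $Y_i$ elementary. Since $\rho(\cA_\ell)=\rho_A\geq p+q$, there is a first index $i$ with $\rho(\cA_i)\geq p+q$. If equality holds, Lemma~\ref{lem:wall}(1) concludes.

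Otherwise $i\geq1$. The rank grows by at most two at each step, so $\rho(\cA_{i-1})=p+q-1$ and $\rho(\cA_i)=p+q+1$. The matrices $X+tY_i$, with $X\in\cA_{i-1}$, $\pi(X)\geq p$ and $t\in\sR$, form a nonempty open subset of $\cA_i$. One of them therefore has rank $p+q+1$. Its rank exceeds that of $X$ by at least two, so both $\pi$ and $\nu$ have gone up by one. Thus $\pi(\cA_i)>p$, and likewise $\nu(\cA_i)>q$. Lemma~\ref{lem:wall}(2) concludes.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

We return to a strongly chordal pattern. For disjoint sets $T_+,T_-\subseteq\cK$ with union $T$, define
\begin{multline*}
\Phi_{T_+,T_-}(p,q)=n-p-q+\omega(T)\\
-\sum_{K\in T_+}(\pi_K+\delta_K-p)-\sum_{K\in T_-}(\nu_K+\delta_K-q).
\end{multline*}
The inequalities~\eqref{eq:main2} say that $\Phi_{T_+,T_-}(p,q)\geq0$ whenever exactly one of $T_+,T_-$ is empty.

\begin{lem}\label{lem:necessary}
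Every $(p,q)\in\cI(A)$ satisfies~\eqref{eq:main1}, and $\Phi_{T_+,T_-}(p,q)\geq0$ for all $T_+,T_-$. Moreover, $(p_0,q_0)\in\cI(A)$.
\end{lem}
\begin{proof}
Let $R$ be the kernel of a completion of inertia $(p,q)$, so that $\dim R=n-p-q$. By Lemma~\ref{lem:kernel}, $\dim R_K$ is at least $\pi_K+\delta_K-p$ and at least $\nu_K+\delta_K-q$. Lemma~\ref{lem:upper} then gives $(p,q)\geq(p_0,q_0)$, and~\eqref{eq:lower} gives $\Phi_{T_+,T_-}(p,q)\geq0$. The bound $p+q\leq\rho_A$ is proven in Appendix~\ref{sec:maxrank}.

Finally, $(P(R^*),Q(R^*))=(p_0,q_0)$. So Lemma~\ref{lem:glue} provides a completion of inertia at most $(p_0,q_0)$, and equality holds by the first part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity follows from Lemma~\ref{lem:necessary}. Conversely, assume~\eqref{eq:main1} and~\eqref{eq:main2}. We claim that $\Phi_{T_+,T_-}(p,q)\geq0$ for all $T_+,T_-$. If both sets are empty, this follows from $p+q\leq\rho_A\leq n$. If exactly one is empty, it is~\eqref{eq:main2}. If neither is empty, the coefficients $|T_+|-1$ and $|T_-|-1$ of $p$ and $q$ are nonnegative, so
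\[
\Phi_{T_+,T_-}(p,q)\geq\Phi_{T_+,T_-}(p_0,q_0)\geq0
\]
by Lemma~\ref{lem:necessary}.

Now let
\begin{equation}\label{eq:demand}
d_K=\delta_K+\max(\pi_K-p,\ \nu_K-q).
\end{equation}
Since $(p,q)\geq(p_0,q_0)$, we have $d_K\leq\kappa(K)$. Let $R$ and $T$ be given by Corollary~\ref{cor:cover}. The bounds $\dim R_K\geq d_K$ mean that $(P(R),Q(R))\leq(p,q)$. Split $T$ into $T_+$ and $T_-$ according to which term attains the maximum in~\eqref{eq:demand}. Then
\[
n-p-q-\dim R=\Phi_{T_+,T_-}(p,q)\geq0,
\]
and Proposition~\ref{prop:realize} gives $(p,q)\in\cI(A)$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Minimal inertia and minimal rank}
Lemma~\ref{lem:necessary} has the following consequence, which extends the computation of~\cite{CG} from tridiagonal patterns to all block bands.

\begin{cor}\label{cor:minimal}
On a strongly chordal pattern, the least numbers of positive and of negative eigenvalues of a completion are $p_0$ and $q_0$. One completion attains both, and the minimal rank of a completion is $p_0+q_0$.
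\end{cor}

Theorem~\ref{thm:main} also shows that a real partial matrix with such a pattern has the same inertias over $\sR$ as over $\mathbb{C}$.

\subsection{Block bands}
Consider first a $3\times3$ block matrix $(A_{ij})$ with diagonal blocks of sizes $n_1,n_2,n_3$, in which only $A_{13}$ and $A_{31}$ are unspecified. Let $(\pi_i,\nu_i)$ be the inertias of its two maximal specified principal submatrices $A[K_1]$ and $A[K_2]$. Put
\[
r=\rk[A_{21}\ A_{22}\ A_{23}],\quad r_1=\rk[A_{21}\ A_{22}],\quad r_2=\rk[A_{22}\ A_{23}].
\]
Then $\kappa(K_1\cap K_2)=n_2-r$ and $\kappa(K_i)=\delta_{K_i}-(r-r_i)$. Theorem~\ref{thm:main} reduces to seven inequalities, as in~\cite{CD98}:
\begin{gather*}
\max_i\,(\pi_i+r-r_i)\leq p\leq\min(\pi_1+n_3,\ \pi_2+n_1),\\
\max_i\,(\nu_i+r-r_i)\leq q\leq\min(\nu_1+n_3,\ \nu_2+n_1),\\
p-q\leq\pi_1+\pi_2-r,\qquad q-p\leq\nu_1+\nu_2-r,\qquad p+q\leq n_1+n_3+r.
\end{gather*}

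Longer bands produce new slopes. Suppose that only $m$ diagonal blocks are specified, of sizes $n_1,\dots,n_m$, and that they are zero. The theorem gives
\[
\cI(A)=\Big\{(p,q)\geq(0,0)\ \Big|\ p+q\leq\sum_{i=1}^m\min(n_i,p,q)\Big\}.
\]
With $n_i=i$, the number of sides of this polygon grows linearly in~$m$.

\subsection{Computation}
By Lemma~\ref{lem:chain}, a nonempty $C\in\cC$ is determined by $\min C$ and by the least maximal clique containing it. Since $|\cK|\leq n$, we get $|\cC|\leq n^2+1$. So $\kappa$, $p_0$, $q_0$ and $\rho_A$ are obtained from polynomially many ranks and inertias of specified submatrices. The number $\mu(C)$ of elements $b\in B$ with $C_b=C$ is then determined by the relations $\kappa(C)=\sum_{D\subseteq C}\mu(D)$.

To test a pair $(p,q)$, check~\eqref{eq:main1}, then run the greedy procedure of Lemma~\ref{lem:greedy} with the demands~\eqref{eq:demand}. This only requires the numbers $\mu(C)$. By~\eqref{eq:lower} and Proposition~\ref{prop:realize}, the pair lies in $\cI(A)$ if and only if $|B_0|\leq n-p-q$.

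\begin{cor}
If $A$ has a strongly chordal pattern and entries in $\mathbb{Q}$ or $\mathbb{Q}(i)$, then $\cI(A)$ can be listed in polynomial time.
\end{cor}

\subsection{Other chordal patterns}
Proposition~\ref{prop:realize} holds for all chordal patterns, but Theorem~\ref{thm:main} does not. Allowing block entries amounts to replacing vertices by cliques of twins, an operation that preserves~\eqref{eq:gamma}.

\begin{prop}\label{prop:sun}
Let $G$ be chordal but not strongly chordal. After replacing some vertices by at most three mutually adjacent twins, there is a real partial matrix on $G$ for which no completion minimizes both $\pi$ and~$\nu$.
\end{prop}
\begin{proof}
By Farber's theorem~\cite{Farber}, $G$ contains an induced {\em sun}. This is a clique $K_0=\{x_1,\dots,x_k\}$, $k\geq3$, together with pairwise nonadjacent vertices $y_i$, where $y_i$ is adjacent exactly to $x_i$ and $x_{i+1}$ (indices modulo~$k$). We may assume that $G$ is this sun, because setting all the other specified entries to zero does not change the minimal inertias.

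Set the entries $(y_i,x_i)$ and $(y_i,x_{i+1})$ to $1$, except for $(y_k,x_1)$, which is set to~$2$. For $i=1$ and $i\geq4$, give $y_i$ a twin with diagonal entry $1$. For $i=2$ and $i\geq4$, give it a twin with diagonal entry $-1$. All the other specified entries are zero. Let $K_i$ be the maximal clique containing~$y_i$. The triple $(\pi_{K_i},\nu_{K_i},\delta_{K_i})$ equals $(2,1,1)$, $(1,2,1)$ and $(1,1,1)$ for $i=1,2,3$, and $(2,2,1)$ for $i\geq4$. The line $Z_{K_i}$ is spanned by $z_i=e_{x_i}-e_{x_{i+1}}$ for $i<k$, and by $z_k=2e_{x_k}-e_{x_1}$ for $i=k$. These $k$ vectors are independent.

By Lemma~\ref{lem:kernel}, a completion of inertia at most $(2,2)$ would kill every $z_i$ with $i\neq3$. These vectors span a hyperplane of $\kk^{K_0}$. It contains a nonzero vector supported in $\{x_3,x_4\}$, and this vector is not a multiple of $z_3$. This contradicts admissibility.

Now let $R$ be spanned by all the $z_i$ but two. The two omissions cut the cycle $x_1,\dots,x_k$ into two arcs, and $R$ is defined in $\kk^{K_0}$ by one equation on each arc, with nonzero coefficients. So $R_{K_i}=Z_{K_i}$ if $z_i$ is kept, and $R_{K_i}=0$ if it is omitted. Thus $R$ is local and admissible, with $\dim R_{K_0}=k-2$. Omitting $z_2,z_3$ gives $P(R)=2$, and omitting $z_1,z_3$ gives $Q(R)=2$. By Lemma~\ref{lem:glue}, the minima of $\pi$ and of $\nu$ are both at most~$2$.
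\end{proof}

\appendix
\section{The maximal rank}\label{sec:maxrank}

We show that $\rho_A$ is the maximal rank $\rho$ of a completion, for any pattern. A completion maps $Z_C$ into $\kk^{V\setminus N(C)}$, so its kernel has dimension at least $\dim Z_C-|V\setminus N(C)|$. Hence $\rho\leq\rho_A\leq n$. For the converse we may assume that $\rho<n$.

Let $J$ be the union of the supports of the kernels of all the completions of rank~$\rho$. For such a completion $X$, a vertex $v$ lies in the support of $\Ker X$ if and only if $\rk[X\ e_v]>\rho$. This condition holds generically as soon as it holds once. So we can fix a completion $X$ of rank $\rho$ whose kernel $R$ has support exactly~$J$.

The set $J$ is a clique. Otherwise, take nonadjacent $v,w\in J$, a vector $z\in R$ with $z_vz_w\neq0$, and a Hermitian $Y$ supported on the entries $(v,w)$ and $(w,v)$ with $z^*Yz\neq0$. For small $t\neq0$, the form $X+tY$ is nondegenerate on the sum of $\kk z$ and a complement of~$R$, so its rank exceeds~$\rho$.

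It follows that $R$ is the kernel of the map $Z_J\to\kk^{V\setminus N(J)}$ induced by~$X$. We claim that this map is onto. If not, some row $v\notin N(J)$ is, on $Z_J$, a linear combination of the other rows. Choose $j\in J$ not adjacent to $v$, and add a small real $t\neq0$ to the entries $(v,j)$ and $(j,v)$. The new completion $X'$ still has rank $\rho$, so its kernel lies in $\kk^J$, hence in $Z_J$. On $\kk^J$, only row $v$ has changed. Therefore any $z\in\Ker X'$ lies in $R$ and satisfies $z_j=0$. Since $j$ is in the support of $R$, this gives $\dim\Ker X'<\dim R$, a contradiction.

Thus $n-\rho=\dim Z_J-|V\setminus N(J)|$. The intersection $C\in\cC$ of the maximal cliques containing $J$ satisfies $N(C)=N(J)$ and $Z_C\supseteq Z_J$. Hence $\rho\geq\rho_A$.

\end{document}
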